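# Semibounded representations of diffeomorphism groups without continuity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a unitary representation of the Virasoro group, regarded as an abstract group. Suppose that the flow of a single non-zero vector field is implemented by a Hamiltonian that is bounded below. We prove that the representation is then continuous, smooth and semibounded, and hence is built from highest weight representations or from their duals. In dimension at least two, a weaker energy condition forces every projective representation of the groups of all, volume-preserving, Hamiltonian or contact diffeomorphisms to be trivial. No continuity is assumed there either.

## 1. Known and new results

Let $\mathfrak{vir}=\mathbb R\mathbf c\oplus C^\infty(S^1)\partial_\theta$ be the central extension with cocycle $\int_0^{2\pi}(f'''+f')g\,d\theta$, and put $\mathbf d=\partial_\theta$. The simply connected Virasoro group $\mathrm{Vir}$ is a central extension of $\mathrm{Diff}_+(S^1)$. A continuous unitary representation $V$ of $\mathrm{Vir}$ has *positive energy* if $V(\exp t\mathbf d)=e^{itA}$ with $A\ge0$.

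### Previous results

* Neeb [N, Thm. 8.22] proved that every irreducible semibounded representation of $\mathrm{Vir}$ is a highest weight representation or the dual of one. Here *semibounded* means smooth, with generators uniformly bounded on one side on an open subset of the Lie algebra. He also proved that semibounded representations of $\mathrm{Diff}_+(S^1)$ are trivial [N, Thm. 8.7].
* Neeb and Salmasian [NS2] removed irreducibility, by decomposing positive energy representations of $\mathrm{Vir}$ into direct integrals of highest weight representations (or duals, depending on sign conventions).
* Zellner [Z, Thm. 2.18] proved that every *continuous* positive energy representation of $\mathrm{Vir}$ is smooth and semibounded.
* Janssens and Niestijl [JN] treated connected manifolds $M$ with $\dim M>1$ and a non-zero complete vector field $v$. They proved that every *smooth* projective representation of $\mathrm{Diff}_c(M)\rtimes_v\mathbb R$ of generalized positive energy is trivial on $\mathrm{Diff}_c(M)_0$. This covers smooth positive energy representations and smoothly-KMS factor representations.

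### New results

From now on a *representation* is a homomorphism of abstract groups. Hilbert spaces need not be separable.

Let $G$ be a group of diffeomorphisms normalized by a smooth flow $\varphi$, and write $a^t=\varphi_ta\varphi_{-t}$. Given $\rho:G\to\mathrm{PU}(\mathcal H)$, a self-adjoint operator $H$ is a *Hamiltonian for $\varphi$* if
$$e^{itH}\rho(a)e^{-itH}=\rho(a^t)\qquad(a\in G,\ t\in\mathbb R).$$

**Theorem 1.** (a) *Let $V:\mathrm{Vir}\to \mathrm U(\mathcal H)$ be any homomorphism. Suppose that for one element $x=z\mathbf c+f\partial_\theta$ with $f\not\equiv0$ there is a self-adjoint operator $H$, bounded below, such that*
$$e^{itH}V(g)e^{-itH}=V\big(\exp(tx)\,g\exp(-tx)\big)\qquad(g\in\mathrm{Vir},\ t\in\mathbb R).$$
*Then $V$ is strongly continuous, smooth and semibounded. If $f\ge0$, then $V$ has positive energy. If $f\le 0$, its dual has positive energy. If $f$ changes sign, $V$ is trivial.*

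(b) *If a homomorphism $\rho:\mathrm{Diff}_+(S^1)\to\mathrm{PU}(\mathcal H)$ admits a Hamiltonian bounded below for one non-trivial flow, then $\rho$ is continuous.*

Thus the classifications in [N] and [NS2] hold under the hypothesis of (a). If $V$ is irreducible, then $V$ or its dual is a highest weight representation. If $\mathcal H$ is separable, then $V$ or its dual is a direct integral of such representations. Continuity has become a conclusion, and the rotation field can be replaced by any non-zero vector field, even one supported in a short arc.

For the second theorem, let $M$ be a connected manifold without boundary, compact or not, with $\dim M\ge2$. Let $G$ be one of the following groups:

1. $\mathrm{Diff}_c(M)_0$;
2. the kernel of the flux homomorphism in $\mathrm{Diff}_c(M,\mu)_0$, for a volume form $\mu$ and $\dim M\ge3$;
3. for a symplectic form $\omega$, the group $\mathrm{Ham}(M,\omega)$ if $M$ is compact, and otherwise the kernel of the Calabi homomorphism in $\mathrm{Ham}_c(M,\omega)$;
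4. $\mathrm{Cont}_c(M)_0$, for a co-oriented contact structure.

We use the following condition on a Hamiltonian $H$.

> **(E)** There is a dense subspace $\mathcal D$, invariant under the unitaries representing $G$, such that each $\xi\in\mathcal D$ lies in the domain of $e^{-\varepsilon H}$ for some $\varepsilon=\varepsilon(\xi)>0$.

If $H$ is bounded below, then (E) holds with $\mathcal D=\mathcal H$.

**Theorem 2.** *Let $\varphi$ be a non-trivial smooth flow on $M$ preserving the given structure. It need not have compact support. If a homomorphism $\rho:G\to\mathrm{PU}(\mathcal H)$ admits a Hamiltonian for $\varphi$ satisfying* (E), *then $\rho$ is trivial.*

Condition (E) also covers KMS states (Corollary 4). So Theorem 2 removes all smoothness and continuity assumptions on $\rho$ from the positive energy and KMS results of [JN], and extends them to the other three classical geometries. The generalized positive energy condition of [JN] concerns expectation values in smooth vectors, and I do not claim that it implies (E).

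The contact case is the direct higher-dimensional analogue of the circle. On a compact contact manifold, the positive contact Hamiltonians form an open invariant cone, like the cone of positive vector fields in [N]. Theorem 2 shows, for example, that for $n\ge2$ no holomorphic discrete series representation of $\mathrm{PU}(n,1)$ extends projectively to $\mathrm{Cont}(S^{2n-1})_0$, even discontinuously.

The exponential decay in (E) cannot be replaced by finiteness of all moments of $H$. A counterexample is the natural representation on half-densities, with $\mathcal D$ the smooth compactly supported ones.

### Quoted facts

Besides the results above and standard normal forms, we use the following.

**(Q1)** The groups 1–4, as well as $\mathrm{Diff}_+(S^1)$ and $\mathrm{Diff}_c(\mathbb R)$, are simple and hence perfect. This is due to Herman, Thurston, Banyaga and Rybicki [T, B, R].

**(Q2)** (Herman; see [HRT, Thm. 3].) Write $R_\lambda$ for the rotations of $S^1$. There are arbitrarily small $\gamma$ such that every $g\in\mathrm{Diff}_+(S^1)$ near $1$ can be written as $g=R_\lambda[k,R_\gamma]$, with $(\lambda,k)\to(0,1)$ as $g\to1$.

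**(Q3)** (Fragmentation [HRT, Prop. 3].) Given a finite open cover of $S^1$, every $g$ near $1$ is a product of one diffeomorphism supported in each member of the cover. The factors tend to $1$ as $g\to1$.

**(Q4)** (Trotter property [NS1, §3].) In $\mathrm{Vir}$ we have $(\exp(ty/n)\exp(ty'/n))^n\to\exp t(y+y')$.

Our conventions are that $[a,b]=aba^{-1}b^{-1}$ and that inner products are antilinear in the first variable.

## 2. A rigidity lemma

We treat both theorems in one setting. Let $p:\hat G\to G$ be a central extension of abstract groups and $V:\hat G\to\mathrm U(\mathcal H)$ a homomorphism.

* For a projective representation $\rho$, take $\hat G=\{(g,u):\rho(g)=[u]\}$ and $V(g,u)=u$. Then $p(\ker V)=\ker\rho$.
* In Theorem 1(a), take $\hat G=\mathrm{Vir}$ and $\varphi_t=p(\exp tx)$.

For $a,b\in G$ the unitary
$$C(a,b)=V([\hat a,\hat b])$$
does not depend on the lifts $\hat a,\hat b$. With $U_t=e^{itH}$, we have in both cases the exact identities
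$$V(\hat g)C(a,b)V(\hat g)^*=C(gag^{-1},gbg^{-1}),\qquad U_tC(a,b)U_t^*=C(a^t,b^t).\tag{1}$$

We will use the following consequence of Schwarz reflection. A function that is continuous on a closed strip, holomorphic inside, and zero on a boundary interval vanishes identically. Its use here follows the classical arguments of Reeh–Schlieder and Borchers [Bo].

**Lemma 3.** *Assume that $G$ is simple and that every non-empty open set supports a non-trivial element of $G$. Suppose there are $g,a_1,a_2\in G$, a compact set $K$ and $t_0\in\mathbb R$ such that:*

(i) *$a_1,a_2$ are supported in $K$, and $[a_1,a_2]\ne1$;*

(ii) *$\varphi_{t_0}(K)\cap K=\emptyset$;*

(iii) *$w_t=\varphi_tg\varphi_t$ satisfies $w_ta_jw_t^{-1}=ga_jg^{-1}$ for $j=1,2$ and all small $|t|$.*

*If* (E) *holds, then $p(\ker V)=G$.*

*Proof.* Put $A=C(a_1,a_2)$, $B=C(ga_1g^{-1},ga_2g^{-1})$ and $W_t=U_tV(\hat g)U_t$. By (1) and (iii),
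$$W_tAW_t^*=B\tag{2}$$
for small $|t|$. We claim that (2) holds for all $t$.

Let $\xi,\eta\in\mathcal D$. Choose $\varepsilon>0$ such that $\xi,\eta,A\xi,B^*\eta$ all lie in the domain of $e^{-\varepsilon H}$. By the spectral theorem,
$$F(\zeta)=\langle e^{-i\bar\zeta H}\eta,\,V(\hat g)e^{i\zeta H}A\xi\rangle-\langle e^{-i\bar\zeta H}B^*\eta,\,V(\hat g)e^{i\zeta H}\xi\rangle$$
is continuous for $0\le\operatorname{Im}\zeta\le\varepsilon$ and holomorphic inside. For real $t$ it equals $\langle\eta,(W_tA-BW_t)\xi\rangle$, which vanishes near $0$. Hence $F=0$, which proves the claim.

Let $a=[a_1,a_2]$. The non-trivial diffeomorphism $a^{t_0}$ is supported outside $K$. Choose a small open ball $O$, with closure disjoint from $K$, such that $a^{t_0}(O)\cap O=\emptyset$. Let $k\in G\setminus\{1\}$ be supported in $O$. Then $[k,a^{t_0}]\neq1$.

For small $|t|$, the element $k$ commutes with $a_1^t$ and $a_2^t$. So $gk$ also satisfies (iii), and it gives the same operator $B$. Comparing (2) at $t=t_0$ for $g$ and for $gk$, we find that $V(\hat k)$ commutes with
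$$U_{t_0}AU_{t_0}^*=C(a_1^{t_0},a_2^{t_0}).$$
This operator is the image under $V$ of a lift of $a^{t_0}$. Therefore $[k,a^{t_0}]$ lies in the normal subgroup $p(\ker V)$. Since $G$ is simple, $p(\ker V)=G$. ∎

## 3. Proof of Theorem 2

In each case $G$ is normalized by $\varphi$. It contains the flow of every structure-preserving vector field compactly supported in a coordinate ball, provided in case 3 that the compactly supported Hamiltonian has integral zero. In particular, every non-empty open set supports two non-commuting elements of $G$. By (Q1), it suffices to construct the data in Lemma 3.

Let $v$ generate $\varphi$, and choose $m$ with $v(m)\neq0$. In the contact case choose $m$ with $v(m)$ transverse to the contact hyperplane. This is possible because a contact vector field everywhere tangent to the contact distribution is zero.

Choose $t_0$ and a neighbourhood $O$ of $m$ with $\varphi_{t_0}(O)\cap O=\emptyset$. All constructions take place in a coordinate ball inside $O$, so (ii) holds.

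### Cases 1–3

There are coordinates centred at $m$ in which $v=\partial_{x_1}$ and the structure is standard. In case 1 this is the flow box theorem. In case 2, a flow box gives $\mu=h(x_2,\dots,x_n)\,dx$, and we replace $x_2$ by $\int_0^{x_2}h(s,x_3,\dots,x_n)\,ds$. In case 3 we extend a local Hamiltonian of $v$ to a system of Darboux coordinates.

In cases 1 and 2, let $g$ be the time-$\pi$ map of the divergence-free field
$$\chi(|x|^2)(x_1\partial_{x_2}-x_2\partial_{x_1}),$$
where $\chi$ is a cut-off function equal to $1$ near $0$. In case 3, take the time-$\pi$ map of a compactly supported Hamiltonian of integral zero that equals $(x_1^2+y_1^2)/2$ near $0$.

Near $0$, the map $g\in G$ is linear and sends $e_1$ to $-e_1$. Therefore, on a fixed neighbourhood of $0$ and for small $|t|$,
$$w_t(x)=g(x+te_1)+te_1=g(x).$$
Any non-commuting $a_1,a_2\in G$ compactly supported in this neighbourhood satisfy (i) and (iii).

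### Case 4

An element of $G$ cannot reverse $v$, since it preserves the co-orientation. Instead we make $g^{-1}w_t$ a rotation along a small circle.

Near $m$, choose the contact form $\alpha$ with $\alpha(v)=1$. Write $L_v\alpha=h\alpha$. Evaluating on $v$ gives $h=0$, so $v$ is the Reeb field of $\alpha$. By Darboux's theorem for contact forms we may assume
$$\alpha=dz+\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j),\qquad v=\partial_z,$$
where $n\ge1$.

Let $(r,\theta)$ be polar coordinates in the $(x_1,y_1)$-plane. For $r>0$ and $j\ge2$, put $X_j=x_j/r$ and $Y_j=y_j/r$. Write $u=(X_j,Y_j)_{j\ge2}$ and $\lambda=\sum_{j\ge2}(X_j\,dY_j-Y_j\,dX_j)$. Then
$$\beta:=r^{-2}\alpha=d\theta+r^{-2}dz+\lambda .$$
Fix $r_0>0$ so small that the circle $\Gamma=\{r=r_0,\ z=0,\ u=0\}$ lies in our ball. Set
$$\kappa=r_0^{-2},\qquad q=r^{-2}-\kappa,\qquad \vartheta=\theta+\kappa z+\tfrac12qz .$$
The coordinates $(\vartheta,z,q,u)$ identify a neighbourhood of $\Gamma$ with $S^1\times D$, where $D\subset\mathbb R^{2n}$ is a ball about $0$. In these coordinates
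$$\beta=d\vartheta+\tfrac12(q\,dz-z\,dq)+\lambda,$$
and near $\Gamma$, for small $|t|$,
$$\varphi_t(\vartheta,z,q,u)=(\vartheta+\kappa t+\tfrac12qt,\ z+t,\ q,\ u).$$

Rotation of the $(z,q)$-plane preserves $\beta$. Cut off its contact Hamiltonian away from $\Gamma$, and let $g\in G$ be the time-$\pi$ map. Near $\Gamma$ we have $g(\vartheta,z,q,u)=(\vartheta,-z,-q,u)$. Hence on a smaller tube $S^1\times D'$, for small $|t|$,
$$w_t(\vartheta,z,q,u)=(\vartheta+2\kappa t,-z,-q,u)=g(\vartheta+2\kappa t,z,q,u).\tag{3}$$

Choose $h_1,h_2\in C_c^\infty(D')$ with non-zero Poisson bracket for the symplectic form $d\beta$ on $D'$. Regard them as $\vartheta$-independent contact Hamiltonians for $\beta$. Their flows lie in $G$, commute with rotations of $\vartheta$, and cover the Hamiltonian flows of $h_1,h_2$ on $D'$.

We can therefore choose non-commuting elements $a_1,a_2$ of these two flows. By (3) they satisfy (iii). Lemma 3 now proves Theorem 2. ∎

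**Corollary 4.** *Let $G$ and $\varphi$ be as in Theorem 2, and let $\rho$ be any projective representation of $G$. Let $\mathcal M$ be the von Neumann algebra generated by the unitaries representing $G$. Let $\sigma$ be a $\sigma$-weakly continuous one-parameter automorphism group of $\mathcal M$ with $\sigma_t(\rho(a))=\rho(a^t)$. Suppose $\psi$ is a normal $\sigma$-KMS state at inverse temperature $0<\beta<\infty$.*

*Then $G$ acts by scalars in the GNS representation of $\psi$. In particular, $\rho$ is trivial if $\psi$ is faithful or $\mathcal M$ is a factor.*

*Proof.* In the GNS space define $H$ by $e^{itH}X\Omega=\sigma_t(X)\Omega$. The modular operator of $\Omega$ is $e^{-\beta H}$ [BR, §5.3]. So the dense invariant subspace $\mathcal M\Omega$ lies in the domain of $e^{-\beta H/2}$, and Theorem 2 applies. Under either additional assumption, the GNS representation of $\mathcal M$ is faithful. ∎

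## 4. Automatic continuity on the circle

In this section $G=\mathrm{Diff}_+(S^1)$, with the $C^\infty$ topology. We keep the setting of §2, with $\varphi$ non-trivial and $H$ bounded below.

**Lemma 5.** *If $a,b\in G$ have disjoint supports, then their lifts to $\hat G$ commute.*

*Proof.* We may assume $b\ne1$. The elements of $G$ compactly supported in $S^1\setminus\operatorname{supp}b$ form a restricted direct product of copies of $\mathrm{Diff}_c(\mathbb R)$, which is perfect. On this group, $a\mapsto[\hat a,\hat b]$ is a homomorphism into the abelian group $\ker p$. It is therefore trivial. ∎

**Proposition 6.** *If $a_n,b_n\to1$ in $G$, then $C(a_n,b_n)\to1$ strongly.*

*Proof.* An *arc* will mean a closed proper arc with non-empty interior. For an arc $J$, let $G_J$ be the subgroup of elements supported in $J$. Let $P_J$ be the projection onto the closed subspace
$$\{\xi\in\mathcal H:\ C(a,b)\xi\to\xi\ \text{ as }(a,b)\to(1,1)\text{ in }G_J\times G_J\}.$$
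If $K\subset J$, then $P_J\le P_K$. By (1),
$$V(\hat g)P_JV(\hat g)^*=P_{gJ},\qquad U_tP_JU_t^*=P_{\varphi_tJ}.$$

**Step 1: all the $P_J$ are equal.**

Choose an arc $J$ and $t_0$ with $\varphi_{t_0}J\cap J=\emptyset$, and an arc $K$ in the interior of $J$. For small $|t|$ we have $\varphi_tK\subset J$, so
$$P_JU_t(1-P_K)=0.$$
Since $H$ is bounded below, the left side extends holomorphically to the upper half-plane. It therefore vanishes for all $t$. Thus $P_J\le P_{\varphi_{t_0}K}$.

The group $G$ is transitive on ordered pairs of disjoint arcs. Hence $P_I\le P_{I'}$ for all disjoint arcs $I,I'$, and equality follows by symmetry. Any two arcs are joined by a chain in which consecutive arcs are disjoint. So all the $P_J$ equal one projection $P$.

**Step 2: for each $\xi\in\mathcal H$ and $\varepsilon>0$ there are an arc $J$ and an open neighbourhood $\mathcal N$ of $1$ in $G_J$ such that**
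$$\|C(a,b)\xi-\xi\|\le\varepsilon\qquad(a,b\in\mathcal N).\tag{4}$$

We use an infinite product with shrinking supports, a device familiar from automatic continuity for homeomorphism groups [RS].

Take a local coordinate $s\in(-\delta,\delta)$ in which $\varphi_t$ is translation by $t$. For $n\ge1$ put
$$s_n=10^{-n}\delta,\qquad J_n=[0.9s_n,\,1.1s_n],\qquad t_n=2s_n.$$
Then $J_n-t_n=-J_n$, and
$$t_n\in J_m+J_l\quad\Longrightarrow\quad m=l=n.\tag{5}$$
Indeed, if $\min(m,l)<n$, every point of $J_m+J_l$ is at least $9s_n$. If $m,l\ge n$ and one of them exceeds $n$, every point is at most $1.21s_n$.

Suppose the assertion fails. Then there are $a_n,b_n\in G_{J_n}$, within $2^{-n}$ of the identity in the $C^n$ norm of this coordinate, with $\|C(a_n,b_n)\xi-\xi\|>\varepsilon$. The disjointly supported products
$$a=\prod_n\varphi_{-t_n}a_n\varphi_{t_n},\qquad b=\prod_nb_n$$
converge in $G$. They are supported in $\{0\}\cup\bigcup_n(-J_n)$ and $\{0\}\cup\bigcup_nJ_n$ respectively.

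The function
$$t\mapsto C(a^t,b)=[\,U_tV(\hat a)U_t^*,\,V(\hat b)\,]$$
is strongly continuous. By Lemma 5 it equals $1$ for small $t<0$. Hence it tends to $1$ as $t\to0$.

Now write $a^{t_n}=a_na'$ and $b=b_nb'$. The factors $a'$ and $b'$ are supported in the compact sets
$$\{t_n\}\cup\bigcup_{m\ne n}(t_n-J_m)\qquad\text{and}\qquad\{0\}\cup\bigcup_{l\ne n}J_l .$$
By (5), and because $t_n$ lies in no $J_l$, these two sets and $J_n$ are pairwise disjoint. Lemma 5 gives $C(a^{t_n},b)=C(a_n,b_n)$. So $C(a_n,b_n)\xi\to\xi$, a contradiction.

**Step 3: $P=1$.**

Fix $\xi,\varepsilon,J,\mathcal N$ as in (4). Choose $h\in\mathcal N\setminus\{1\}$. Since $h$ is an increasing diffeomorphism of $J$, there is an arc $K\subset J$ whose images $h^iK$, $i\ge0$, are pairwise disjoint.

We apply the two-commutator trick of Burago, Ivanov and Polterovich [BIP] inside $\hat G$. Let $\tau$ be conjugation by $\hat h$. By Lemma 5, the groups $\tau^i(p^{-1}G_K)$ commute with one another. For $a_1,b_1,\dots,a_N,b_N\in G_K$, put
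$$\gamma_i=[\hat a_i,\hat b_i],\qquad k=\prod_{i=0}^{N-1}\tau^i(\gamma_{i+1}\cdots\gamma_N).$$
Then $[k,\hat h]=k\,\tau(k)^{-1}=\gamma_1\cdots\gamma_N\prod_{i=1}^N\tau^i(\gamma_i)^{-1}$. Consequently
$$\gamma_1\cdots\gamma_N=[k,\hat h]\cdot\Big[\prod_{i=1}^N\tau^i(\hat a_i),\ \prod_{i=1}^N\tau^i(\hat b_i)\Big].$$

For each $N$ there is a neighbourhood $\mathcal N_N$ of $1$ in $G_K$ such that, if all $a_i,b_i\in\mathcal N_N$, the four entries on the right project into $\mathcal N$. Applying (4) twice gives
$$\|C(a_1,b_1)\cdots C(a_N,b_N)\xi-\xi\|\le2\varepsilon\qquad(a_i,b_i\in\mathcal N_N).\tag{6}$$

Let $S$ be the set of weak operator cluster points of $C(a,b)$ as $(a,b)\to(1,1)$ in $G_K\times G_K$. It consists of contractions. Passing to weak limits in (6), one factor at a time, we obtain
$$\|T_1\cdots T_N\xi-\xi\|\le2\varepsilon\qquad(N\ge0,\ T_i\in S).$$

The closed convex hull of the vectors $T_1\cdots T_N\xi$ is invariant under $S$. Its unique vector $\eta$ of minimal norm is therefore fixed by $S$ (the Alaoglu–Birkhoff argument), and $\|\eta-\xi\|\le2\varepsilon$.

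By weak compactness of the operator unit ball, $C(a,b)\eta\to\eta$ weakly as $(a,b)\to(1,1)$ in $G_K\times G_K$. The convergence is in norm because the operators are unitary. So $\eta\in P_K\mathcal H=P\mathcal H$. Since $\xi$ and $\varepsilon$ were arbitrary, $P=1$.

**Step 4: from arcs to the circle.**

Cover $S^1$ by the interiors of three arcs $I_1,I_2,I_3$, each shorter than a half-circle. Let $a_n,b_n\to1$ in $G$. By (Q3), for large $n$,
$$a_n=a_{n1}a_{n2}a_{n3},\qquad b_n=b_{n1}b_{n2}b_{n3},$$
with $a_{ni},b_{ni}\to1$ in $G_{I_i}$.

The identities $[xy,z]=x[y,z]x^{-1}[x,z]$ and $[x,yz]=[x,y]\,y[x,z]y^{-1}$ express $C(a_n,b_n)$ as a product of nine operators
$$C(ua_{ni}u^{-1},\,ub_{nj}u^{-1}),\qquad u=u_{nij}\to1 .$$
The union $I_i\cup I_j$ lies in the interior of some arc $J$. For large $n$ both arguments lie in $G_J$, and they tend to $1$. Since $P_J=1$, each of the nine factors tends strongly to $1$. ∎

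## 5. Proof of Theorem 1

### Continuity

We first recall an observation of van der Waerden. Let $L$ be a Lie group with Lie algebra $\mathfrak l\cong\mathfrak{sl}_2(\mathbb R)$. Any neighbourhood of $1$ contains $y_1,y_2,y_3$ with $\sum_i(1-\operatorname{Ad}y_i)\mathfrak l=\mathfrak l$. The map $(x_i)\mapsto\prod_i[x_i,y_i]$ is then a submersion at $(1,1,1)$. It follows that:

> $(*)$ If $l_n\to1$ in $L$, then for large $n$ the element $l_n$ is a product of three commutators whose entries tend to $1$.

Let $g_n\to1$ in $G=\mathrm{Diff}_+(S^1)$. Apply (Q2) with $\gamma=\gamma_n\to0$ sufficiently slowly. For large $n$ this gives
$$g_n=R_{\lambda_n}[k_n,R_{\gamma_n}],\qquad\lambda_n\to0,\quad k_n\to1.\tag{7}$$
By $(*)$ for $\mathrm{PSL}_2(\mathbb R)\subset G$, the element $g_n$ is a product of four commutators whose entries tend to $1$. Proposition 6 gives $\rho(g_n)\to1$. This proves (b).

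For (a), let $\hat g_n\to1$ in $\mathrm{Vir}$, and write $p(\hat g_n)$ as in (7). Choose lifts of $k_n$ and $R_{\gamma_n}$ tending to $1$. The preimage of the rotation group is a two-dimensional Lie subgroup with Lie algebra $\mathfrak t=\mathbb R\mathbf c+\mathbb R\mathbf d$. Hence
$$\hat g_n=\exp(y_n)\,[\hat k_n,\hat R_{\gamma_n}],\qquad y_n\to0\text{ in }\mathfrak t .$$

For $j=1,2$, the fields $\cos(j\theta)\partial_\theta$ and $\sin(j\theta)\partial_\theta$ generate a copy of $\mathfrak{sl}_2(\mathbb R)$ in $\mathfrak{vir}$. It contains $\mathbf d+\pi(j^2-1)\mathbf c$, and these two elements span $\mathfrak t$. Both subalgebras integrate to smooth homomorphisms $\widetilde{\mathrm{SL}}_2(\mathbb R)\to\mathrm{Vir}$.

By $(*)$, the element $\hat g_n$ is thus a product of seven commutators whose entries tend to $1$. Proposition 6 gives $V(\hat g_n)\to1$ strongly. As $\mathrm{Vir}$ is metrizable, $V$ is continuous. The argument also shows that the connected group $\mathrm{Vir}$ is perfect.

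### The case where $f$ changes sign

Choose $m,m'\in S^1$ with $f(m)>0>f(m')$. For small $|s|$, the map $\varphi_s(m)\mapsto\varphi_{-s}(m')$ is an orientation-preserving diffeomorphism between short arcs. Extend it to some $g\in G$.

Then $\varphi_tg\varphi_t=g$ on a fixed neighbourhood of $m$, for small $|t|$. Lemma 3 applies with non-commuting $a_1,a_2$ supported sufficiently near $m$. Hence $V(\mathrm{Vir})=V(\ker p)$ is abelian. Since $\mathrm{Vir}$ is perfect, $V$ is trivial.

### The case where $f$ does not change sign

For $y\in\mathfrak{vir}$ write $V(\exp ty)=e^{itA_y}$. The unitaries $e^{-itA_x}e^{itH}$ commute with $V(\mathrm{Vir})$, and in particular with every $e^{isA_x}$. They therefore form a strongly continuous one-parameter group $e^{itZ}$.

The spectral projections of $Z$ and $A_{\mathbf c}$ commute with each other and with $V(\mathrm{Vir})$. So $\mathcal H$ is an orthogonal sum of subspaces, invariant under $V$ and $e^{itH}$, on which $Z$ and $A_{\mathbf c}$ are bounded. To determine the sign of $A_{\mathbf d}$ we may restrict to one non-zero summand. There $A_x=H-Z$ is bounded below.

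Put $\ell(y)=\inf\operatorname{Spec}A_y\in[-\infty,\infty)$. This function is $\operatorname{Ad}$-invariant and positively homogeneous. It is finite at $x$ and on $\mathbb R\mathbf c$. We claim that
$$\ell(y+y')\ge\ell(y)+\ell(y').\tag{8}$$

We may assume that $b=\ell(y)+\ell(y')$ is finite. For $\xi\in\mathcal H$, the functions
$$t\mapsto e^{-itb}\big\langle\xi,(e^{itA_y/n}e^{itA_{y'}/n})^n\xi\big\rangle$$
extend holomorphically to the upper half-plane, with bound $\|\xi\|^2$. Their distributional Fourier transforms are therefore supported in $[0,\infty)$.

By (Q4) and the continuity of $V$, these functions converge boundedly and pointwise to $\langle\xi,e^{it(A_{y+y'}-b)}\xi\rangle$. So every spectral measure of $A_{y+y'}-b$ is supported in $[0,\infty)$. This proves (8).

Suppose $f\ge0$. A finite sum of rotates of $f$ is strictly positive, and a strictly positive vector field is conjugate to a positive multiple of $\partial_\theta$. By (8) and invariance, $\ell$ is therefore finite at $z'\mathbf c+\kappa\mathbf d$ for some $z'\in\mathbb R$ and $\kappa>0$. Adding $-z'\mathbf c$ shows that $\ell(\mathbf d)>-\infty$.

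For $y=\cos\theta\,\partial_\theta$ we have $(\operatorname{ad}y)^2\mathbf d=\mathbf d$ in $\mathfrak{vir}$. Hence
$$e^{\operatorname{ad}y}\mathbf d+e^{-\operatorname{ad}y}\mathbf d=2\cosh(1)\,\mathbf d .$$
Now (8) gives $\cosh(1)\,\ell(\mathbf d)\ge\ell(\mathbf d)$, so $\ell(\mathbf d)\ge0$. This holds on every summand. Thus $V$ has positive energy.

If $f\le0$, the same argument gives $A_{-\mathbf d}\ge0$, so the dual of $V$ has positive energy. In both cases Zellner's theorem [Z, Thm. 2.18] shows that $V$ is smooth and semibounded. ∎
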